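\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{A Criterion for Nonnegative Eta Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix an arbitrary denominator and determine exactly which numerators
$\eta(m_1\tau)\cdots\eta(m_k\tau)$, with all $m_i$ large, give an eta
product with nonnegative Fourier coefficients. The answer is a finite system
of linear inequalities, and there is no restriction on $k$. For the
denominator $\eta(\tau)^r$ it is enough that $r(m_i-1)\ge24$. The
coefficients are then nonnegative if and only if the product is not a cusp
form. The proofs use saddle point estimates that are uniform in the weight
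and the level.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ lie in the upper half-plane, and put $q=\exp(2\pi i\tau)$,
\[
E(q):=\prod_{n=1}^\infty(1-q^n),\qquad \eta(\tau):=q^{1/24}E(q).
\]
The Fourier coefficients of an eta product $f=\prod_j\eta(j\tau)^{e(j)}$
are the numbers $a(n)$ in
\begin{equation}\label{F}
F(q):=\prod_jE(q^j)^{e(j)}=\sum_{n\ge0}a(n)q^n .
\end{equation}
We write $f\succeq0$ when they are all nonnegative.

K.~Saito raised the problem of deciding when this happens. For the eta
products of elliptic root systems he showed that $f\succeq0$ exactly when $f$
is not a cusp form \cite{S1}. His conjecture for regular systems of weights
\cite{S2} was proved by Yasuda \cite{Y}. His conjecture that
\begin{equation}\label{SN}
S_N(\tau):=\frac{\eta(N\tau)^{\phi(N)}}{\prod_{d\mid N}\eta(d\tau)^{\mu(d)}}
\succeq0
\end{equation}
was proved by Ibukiyama \cite{I} for prime powers and by Berkovich and Garvan
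\cite{BG1} for all $N$, the latter by means of a theta function identity.
These results concern special families. The formulas of Sussman \cite{Su} and
Chern \cite{Ch} cover wide classes of products, but signs can be read from
them only when $n$ is large in terms of the product. We give a necessary and
sufficient condition for \emph{all} coefficients to be nonnegative, in
families with arbitrarily many different factors.

For integers $c\ge1$ define
\[
\kappa_c(f):=-\sum_j\frac{e(j)}{j}\Bigl(1-\frac{(c,j)^2}{c^2}\Bigr),
\qquad
\kappa_\infty(f):=-\sum_j\frac{e(j)}{j}.
\]
If $\zeta$ is a primitive $c$th root of unity, the transformation law of
$\eta$ gives
\[
\log|F(\zeta e^{-t})|
=-\frac{\pi^2}{6t}\sum_j\frac{e(j)(c,j)^2}{jc^2}+O\Bigl(\log\frac1t\Bigr)
\qquad(t\to0^+).
\]
Nonnegative coefficients force $F(e^{-t})\ge1$ and
$F(e^{-t})\ge|F(\zeta e^{-t})|$. Hence, even for real exponents,
\begin{equation}\label{nec}
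f\succeq0\quad\Longrightarrow\quad\kappa_c(f)\ge0\quad(1\le c\le\infty).
\end{equation}
Our main result is a converse.

\begin{theorem}\label{thm1}
Let $g=\prod_{d\mid N}\eta(d\tau)^{e(d)}\succeq0$. Suppose that
$\kappa_\infty(g)>0$ and that $\kappa_c(g)>0$ for each divisor $c>1$ of $N$.
There is an effectively computable $M=M(g)$ with the following property. For
every $k$ and all integers $m_1,\dots,m_k\ge M$, not necessarily distinct,
\[
f=g(\tau)\,\eta(m_1\tau)\cdots\eta(m_k\tau)\succeq0
\]
if and only if $\kappa_\infty(f)\ge0$ and $\kappa_c(f)\ge0$ for all
$c\mid N$.
\end{theorem}

Equality is allowed in the conditions on $f$. This matters, since a
holomorphic modular form $f\succeq0$ always has $\kappa_\infty(f)=0$.

\begin{cor}\label{cor1}
Let $d_1,\dots,d_r$ be any positive integers and let $N$ be their least
common multiple. If all the $m_i$ exceed a bound depending only on the $d_j$,
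then
\[
\frac{\eta(m_1\tau)\cdots\eta(m_k\tau)}{\eta(d_1\tau)\cdots\eta(d_r\tau)}
\succeq0
\]
if and only if
\[
\sum_i\frac1{m_i}\le\sum_j\frac1{d_j}
\quad\text{and}\quad
\sum_i\frac{c^2-(c,m_i)^2}{m_i}\le\sum_j\frac{c^2-(c,d_j)^2}{d_j}
\quad\text{for all }c\mid N.
\]
\end{cor}

Theorem \ref{thm1} also applies to the denominator in \eqref{SN}. For
squarefree $N$, the product $g=\prod_{d\mid N}\eta(d\tau)^{-\mu(d)}$ counts
partitions into parts prime to $N$, and
\[
\kappa_\infty(g)=\frac{\phi(N)}N,\qquad
\kappa_c(g)=\frac{\phi(N)}N\Bigl(1-\frac{\mu(c)}c\Bigr)\quad(c\mid N).
\]
For instance, if $N=6$ and the $m_i$ are large and prime to $6$, then
$f\succeq0$ if and only if $\sum1/m_i\le2/7$.

The lower bound on the $m_i$ cannot be dropped in general. The product
$\eta(2\tau)^3/(\eta(\tau)\eta(3\tau)^3\eta(5\tau)^3)$ satisfies every
inequality in \eqref{nec}, yet $F=1+q-q^2+\cdots$. For the denominator
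$\eta(\tau)^r$ we obtain a small explicit bound.

\begin{theorem}\label{thm2}
Let $r$ and $M$ be positive integers with $r(M-1)\ge24$, and let
\[
F(q)=\frac1{E(q)^r}\prod_{m\ge M}E(q^m)^{e(m)}
\]
be a finite product with real exponents $e(m)\ge0$. If $\sum e(m)/m\le r$,
then $a(n)>0$ for every $n\ge0$. Otherwise some $a(n)$ is negative.
\end{theorem}

Consider in particular
\begin{equation}\label{egypt}
f=\frac{\eta(m_1\tau)\cdots\eta(m_k\tau)}{\eta(\tau)^r}
\qquad(r\ge1,\ m_i\ge2).
\end{equation}
Its order at a cusp $a/c$ is a positive multiple of
$\sum_i(c,m_i)^2/m_i-r$, so it is a cusp form exactly when $\sum1/m_i>r$.
Thus Saito's criterion, that $f\succeq0$ if and only if $f$ is not a cusp
form, holds for \eqref{egypt} whenever $r\ge24$, and also whenever all
$m_i\ge25$. In the remaining cases we have the following uniform result.

\begin{theorem}\label{thm3}
There is an effectively computable absolute constant $n_0$ such that every
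product \eqref{egypt} with $\sum1/m_i\le r$ has $a(n)>0$ for all $n\ge n_0$.
The only possible exceptions are the finitely many products with
$\sum1/m_i=r$ and $k\le r+4$.
\end{theorem}

The classical example of \eqref{egypt} is $\eta(m\tau)^m/\eta(\tau)$, which
counts $m$-cores \cite{GKS}. Granville and Ono \cite{GO} proved that here
$a(n)>0$ for all $n$ when $m\ge4$. Berkovich and Garvan \cite{BG2} showed
that $\eta(a\tau)\eta(b\tau)\eta(ab\tau)^{ab-a-b}/\eta(\tau)\succeq0$.

The work closest to ours in method is Tyler's proof of Stanton's conjecture
\cite{T}. He applies the saddle point method to a single function
$\eta(m\tau)^m/\eta(\tau)$, uniformly in $m$, and controls the rest of the
circle by the invariance of $(\Im\tau)^{1/4}|\eta(\tau)|$. We use both ideas.
The new step is to write $F$ as a product of real powers of core generating
functions and to bound each factor by an integral that retains $(c,m)$. These
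bounds can be summed over $m$, and the numbers $\kappa_c$ appear in the sum.

\subsection*{Notation}
For $m=2,3,\dots$ and $m=\infty$ we put
\[
T_m(q):=\frac{E(q^m)^m}{E(q)},\qquad T_\infty(q):=\frac1{E(q)}.
\]
For $t>0$ and real $\xi$ we let
\[
q=e^{-t(1-i\xi)},\qquad y=\frac t{2\pi},\qquad\tau=y(\xi+i),\qquad
X=\frac{2\pi^2}{3t}=\frac\pi{3y}.
\]
Given a product \eqref{F} with real exponents, set
$\nu(t):=-\frac d{dt}\log F(e^{-t})$ and define real functions $D$, $\theta$
by
\[
\log F(q)-\log F(e^{-t})-it\xi\nu(t)=-D-i\theta .
\]
They are linear in $\log F$. For $F=T_m$ we call them $D_m$, $\theta_m$.
If $\nu(t)=n$, Cauchy's formula reads
\begin{equation}\label{cauchy}
a(n)=\frac t{2\pi}e^{nt}F(e^{-t})\int_{-\pi/t}^{\pi/t}e^{-D}\cos\theta\,d\xi .
\end{equation}
We split this integral into $|\xi|\le\frac12$ and
$\mathcal R:=\{\frac12\le|\xi|\le\pi/t\}$.

\section{Estimates for the Core Generating Functions}

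In this section $X\ge2.45$ and $\omega_m:=\min(m,X)-1$. Define
\[
\Phi(z):=-\log E(e^{-z})=\sum_{j\ge1}\frac{\sigma(j)}je^{-jz},\qquad
V_l(x):=(-x)^l\Phi^{(l)}(x).
\]
For $0\le l\le3$, both $V_l(x)$ and $xV_l(x)$ decrease when $x\ge4$. The
rapidly convergent series give $\Phi(\pi\sqrt3)<0.0044$, $\Phi(6)<0.0025$,
and the following upper bounds.
\[
\begin{array}{c|ccc}
x&V_1(x)&V_2(x)&V_3(x)\\\hline
5.48&0.024&0.129&0.73\\
5.76&0.019&0.107&0.63\\
11.5&0.001&0.002&0.018
\end{array}
\]
With $x'=4\pi^2/x$, the transformation law of $\eta$ gives
\begin{gather}
\Phi(z)=\frac{\pi^2}{6z}+\frac12\log\frac z{2\pi}-\frac z{24}
+\Phi\Bigl(\frac{4\pi^2}z\Bigr),\label{mod}\\
V_1(x)=\frac{x'}{24}-\frac12+\frac x{24}-V_1(x').\label{V1}
\end{gather}
In particular, for $F=T_m$ we have $t\nu(t)\to(m-1)/2$ as $t\to0$. Put
\[
\delta(x):=\sum_j\frac{\sigma(j)}je^{-jx}(1-\cos jx\xi),\qquad
\vartheta(x):=\sum_j\frac{\sigma(j)}je^{-jx}(jx\xi-\sin jx\xi).
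\]
Then $D_m=\delta(t)-m\delta(mt)$ and $\theta_m=\vartheta(t)-m\vartheta(mt)$,
the second terms being absent if $m=\infty$. For $\xi\ge0$,
\begin{equation}\label{triv}
0\le\delta(x)\le\tfrac12V_2(x)\xi^2,\qquad
0\le\vartheta(x)\le\tfrac16V_3(x)\xi^3 .
\end{equation}

\begin{lemma}\label{near}
If $|\xi|\le\frac12$ and $2\le m\le\infty$, then
\[
0.09\,\omega_m\xi^2\le D_m\le\tfrac13\omega_m\xi^2,\qquad
|\theta_m|\le0.4\,\omega_m|\xi|^3,\qquad
\delta(t)\le\frac{X\xi^2}{4(1+\xi^2)}.
\]
\end{lemma}

\begin{proof}
We may assume $\xi>0$. Let $p=1/(1+\xi^2)\ge0.8$. By \eqref{mod} and
\eqref{V1},
\begin{align*}
\delta(x)&=\frac{x'}{24}p\xi^2-\frac14\log(1+\xi^2)-\Re R(x),\\
\vartheta(x)&=\frac{x'}{24}p\xi^3-\frac12(\xi-\arctan\xi)-\Im R(x),
\end{align*}
where
\begin{align*}
R(x)&=\Phi(px'(1+i\xi))-\Phi(x')+i\xi V_1(x')\\
&=\bigl[\Phi(px')-\Phi(x')\bigr]-\delta(px')+i\vartheta(px')
-i\xi\bigl[V_1(px')-V_1(x')\bigr].
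\end{align*}
Suppose $px'\ge4$. Since $x'-px'=\xi^2px'$, the mean value theorem places the
two brackets in $[0,\xi^2V_1(px')]$ and $[0,\xi^2V_2(px')]$ respectively. So
\eqref{triv} and the table give
\begin{equation}\label{R}
-0.054\,\xi^2\le\Re R(x)\le0.019\,\xi^2,\qquad|\Im R(x)|\le0.107\,\xi^3
\qquad(x'\ge7.2).
\end{equation}
As $t'=6X\ge14.7$, they also give $|\Re R(t)|\le0.001\,\xi^2$ and
$|\Im R(t)|\le0.003\,\xi^3$. Using
$p\xi^2\le\log(1+\xi^2)\le\sqrt p\,\xi^2$ and $\xi-\arctan\xi\ge p\xi^3/3$,
we find
\begin{equation}\label{dt}
0.2X-0.225\le\frac{\delta(t)}{\xi^2}\le\frac{X-1}4p+0.001,\qquad
0\le\frac{\vartheta(t)}{\xi^3}\le\frac{X-1}4+0.087 .
\end{equation}
This implies the last assertion of the lemma. For the others there are two
cases.

\noindent
{\it Case 1.} $1.2m\le X$. Here $\omega_m=m-1\ge m/2$ and $(mt)'\ge7.2$. The
terms containing $x'/24$ cancel, leaving
\[
D_m+i\theta_m=\frac{m-1}4\log(1+\xi^2)+i\,\frac{m-1}2(\xi-\arctan\xi)
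+mR(mt)-R(t).
\]
We have $0.223\,\xi^2\le\frac14\log(1+\xi^2)\le0.25\,\xi^2$ and
$0\le\xi-\arctan\xi\le\xi^3/3$. By \eqref{R}, $D_m/(\omega_m\xi^2)$ lies in
$[0.114,0.289]$ and $|\theta_m|\le0.384\,\omega_m\xi^3$.

\noindent
{\it Case 2.} $1.2m>X$. Here $m\ge3$, so
$1.45\le\omega_m\le X-1\le1.3\,\omega_m$. For finite $m$ we have
$mt>Xt/1.2>5.48$, and therefore $mV_l(mt)\le XV_l(5.48)/1.2$. By
\eqref{triv},
\[
0\le m\delta(mt)\le0.054X\xi^2,\qquad0\le m\vartheta(mt)\le0.102X\xi^3 .
\]
Together with \eqref{dt} this gives
\[
0.09(X-1)\le0.146X-0.225\le D_m/\xi^2\le0.326\,\omega_m .
\]
It also shows that $\vartheta(t)$ and $m\vartheta(mt)$ both lie in
$[0,0.4\,\omega_m\xi^3]$, which bounds their difference.
\end{proof}

Next we treat the rest of the circle. Define
\[
u=u(\tau):=\frac\pi3\max\frac{\Im\tau}{|c\tau-a|^2},
\]
the maximum being over nonzero pairs of integers. It is attained with $a,c$
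coprime, and $u\ge\pi/(2\sqrt3)>0.9$. At our point $\tau=y(\xi+i)$ the choice
$c=0$ would give only $1/X$, so we may take $c\ge1$. Then
\begin{equation}\label{height}
X/u=c^2(1+\xi_*^2),\qquad \xi_*:=\xi-\frac a{cy}.
\end{equation}
It follows that $X/u\ge\frac54$ on $\mathcal R$. Let
$\beta(v)=\frac14(v-1-\log v)$ and $b(v)=\beta(\max(v,1))$. The function
\[
L(\tau):=\beta\bigl(\tfrac\pi3\Im\tau\bigr)+\Re\Phi(-2\pi i\tau)
\]
differs by a constant from $-\log((\Im\tau)^{1/4}|\eta(\tau)|)$, so it is
invariant under $SL_2(\mathbb Z)$. Moreover
\begin{equation}\label{dL}
\delta(jt)=L(ijy)-L(j\tau).
\end{equation}

\begin{lemma}\label{far}
We have $\delta(t)\ge b(X)-b(u)-0.0056$. Let $2\le m<\infty$, let $h$ divide
$(c,m)$, and put $I=\int_{h^2u}^X\min(m,v)\,dv/v$. Then
\begin{align}
m\delta(mt)&\le\tfrac14(X-h^2u)-\tfrac14I+0.007\min(m,X),\label{far1}\\
m\delta(mt)&\le\tfrac14(X-h^2u)-\tfrac1{25}I.\label{far2}
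\end{align}
\end{lemma}

\begin{proof}
Evaluating $L$ in the standard fundamental domain gives
$|L-\beta(u)|\le\Phi(\pi\sqrt3)$. Since $\beta(\pi/(2\sqrt3))<0.0012$, at
every point of the upper half-plane
\[
b(u)-0.0044\le L\le b(u)+0.0056 .
\]
Also $L(ijy)=L(i/(jy))=\beta(X/j)+\Phi(6X/j)$. The bound for $\delta(t)$
follows from \eqref{dL}.

The pair $(c/h,ma/h)$ shows that $u(m\tau)\ge h^2u/m$. So for $m\le X$,
\[
m\delta(mt)\le m\bigl(b(X/m)-b(h^2u/m)\bigr)+0.007m .
\]
This is \eqref{far1}, because $b'(v/m)=\frac14(1-\min(m,v)/v)$. For $m>X$ we
have $I=X-h^2u$ and $m\delta(mt)\le2m\Phi(mt)\le2X\Phi(6)$, and \eqref{far1}
holds again.

If $h^2u\le\frac45X$, then $I\ge\frac15\min(m,X)$, and \eqref{far2} follows
from \eqref{far1}. Otherwise \eqref{height} forces $h=c$ and
$|\xi_*|<\frac12$. Thus $c\mid m$, and $\delta(mt)$ is unchanged when $\xi$
is replaced by $\xi_*$. Lemma \ref{near}, applied at $\xi_*$, gives
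\[
m\delta(mt)\le\tfrac14(X-c^2u)-0.09\,\omega_m\xi_*^2 .
\]
Since $I\le\min(m,X)\log(1+\xi_*^2)\le2\omega_m\xi_*^2$, we obtain
\eqref{far2}.
\end{proof}

\begin{lemma}\label{ford}
Let $G\ge0$ be nonincreasing on $[\frac54,\infty)$ and constant on
$[X,\infty)$. Then
\[
\int_{\mathcal R}G(X/u)\,d\xi\le\int_{5/4}^{3/2}G(s)\,ds+\int_{5/4}^XG(s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $s\ge\frac54$. By \eqref{height}, the $\xi$ modulo $1/y$ with $X/u<s$ are
covered by the intervals $|\xi-a/(cy)|<\sqrt{s/c^2-1}$, where $a/c$ runs over
the reduced fractions modulo $1$ with $c^2<s$. The sum of their lengths does
not depend on $y$. For $y=1/s$ they are sections of the disjoint Ford discs
$|c\tau-a|^2<\Im\tau$, so this sum is at most $s$.

Removing $|\xi|<\frac12$, we see that $\{\xi\in\mathcal R:X/u<s\}$ has
measure at most $s-1$. For $s\le\frac32$ only $c=1$ occurs, and the measure
is at most $2\sqrt{s-1}-1\le2(s-\frac54)$. The whole of $\mathcal R$ has
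measure less than $X-1$. Integrating over the level sets of $G$ gives the
lemma.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Necessity is \eqref{nec}. Suppose that the inequalities hold and that $M$ is
large. In this section implied constants are effective and depend only on
$g$.

For $n<M$, $a(n)$ is a coefficient of $g$. We show that $a(n)>0$ for
$n\ge M$. Put $\lambda_m=\#\{i:m_i=m\}/m$ and
$\lambda_\infty=\kappa_\infty(f)$. These numbers are nonnegative, their sum
is $B:=\kappa_\infty(g)>0$, and
\begin{equation}\label{fact}
F=\prod_{M\le m\le\infty}T_m^{\lambda_m}\prod_{d\mid N,\ d>1}T_d^{e(d)/d}.
\end{equation}
As $t\to0$, $t\nu(t)$ tends to $\frac12\sum\lambda_m(m-1)+O(1)$, which is
positive or infinite. As $t\to\infty$, $\nu(t)\to0$. So we can choose $t$
with $\nu(t)=n$. The factors $E(q^{m_i})$ contribute negatively to $\nu$.
Hence $n\ll t^{-2}$, that is, $X\gg\sqrt M$. Define
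\[
W(v):=\sum_{m\le\infty}\lambda_m\min(m,v),\qquad W:=W(X),\qquad K:=\min(M,X).
\]
Then $W(v)$ is nondecreasing, $W(v)/v$ is nonincreasing, and
$W(v)\ge B\min(M,v)$. In particular $K$ and $W$ tend to infinity with $M$,
uniformly in $n$ and the $m_i$.

First let $|\xi|\le\frac12$. By Lemma \ref{near}, the second product in
\eqref{fact} contributes $O(\xi^2)$ to $D$ and $O(|\xi|^3)$ to $\theta$. The
same lemma then gives
\[
0.08W\xi^2\le D\le W\xi^2,\qquad|\theta|\le W|\xi|^3 .
\]
Thus $\cos\theta\ge\frac12$ for $|\xi|\le W^{-1/3}$, and
\begin{equation}\label{major}
\int_{-1/2}^{1/2}e^{-D}\cos\theta\,d\xi
\ge e^{-1}W^{-1/2}-e^{-0.08W^{1/3}}\ge\tfrac13W^{-1/2}.
\end{equation}

Now let $\xi\in\mathcal R$, with $a,c,u$ as in \eqref{height}. Put
\[
\ell=(c,N),\qquad\rho=\ell^2u/X\le1,\qquad w(j)=1-(\ell,j)^2/\ell^2,
\]
so that
\begin{equation}\label{split}
X-(\ell,j)^2u=(1-\rho)X+\rho Xw(j).
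\end{equation}
If $d\mid N$ then $(c,d)=(\ell,d)$. The coprime pair $(c/(c,d),da/(c,d))$
shows that $d\tau$ is equivalent under $SL_2(\mathbb Z)$ to a point $\tau'$
with $\frac\pi3\Im\tau'=(\ell,d)^2u/d\ge0.9/N$. Therefore
$L(d\tau)=\beta((\ell,d)^2u/d)+O(1)$, and by \eqref{dL}
\[
\delta(dt)=\frac{X-(\ell,d)^2u}{4d}+O\Bigl(1+\log\frac1\rho\Bigr).
\]
We insert this, and \eqref{far2} with $h=(\ell,m)$, into
\[
D=-\sum_{d\mid N}e(d)\delta(dt)-\sum_{m<\infty}\lambda_m\,m\delta(mt).
\]
By \eqref{split}, the result is
\begin{multline*}
D\ge\frac X4\bigl((1-\rho)\kappa_\infty(f)+\rho\,\kappa_\ell(f)\bigr)\\
+\frac1{25}\sum_{m<\infty}\lambda_m\int_{(\ell,m)^2u}^X\min(m,v)\frac{dv}v
-O\Bigl(1+\log\frac1\rho\Bigr).
\end{multline*}
Each integrand $\min(m,v)/v$ is at least $K/X$, so the part of the integral
below $\rho X$ is at least $\rho Kw(m)$. By hypothesis
$\kappa_\infty(f)\ge0$ and $\kappa_\ell(f)\ge0$, and by definition
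\[
(1-\rho)X\kappa_\infty(f)=\lambda_\infty\int_{\rho X}^Xdv,\qquad
\kappa_\ell(f)+\sum_{m<\infty}\lambda_mw(m)=\kappa_\ell(g).
\]
Consequently
\begin{equation}\label{key}
25D\ge H+\rho K\kappa_\ell(g)-O\Bigl(1+\log\frac1\rho\Bigr),
\end{equation}
where
\[
H:=\int_{\rho X}^XW(v)\frac{dv}v\ge(1-\rho)W .
\]
We divide $\mathcal R$ into two parts.

\noindent
{\it Case 1.} $\rho>\frac45$. By \eqref{height}, $c=\ell$ divides $N$ and
$|\xi_*|<\frac12$, so only $O(1)$ fractions $a/c$ occur. Since
$X/u\ge\frac54$, we have $\ell>1$ and hence $\kappa_\ell(g)>0$. Also
$1-\rho=\rho\xi_*^2$. Thus \eqref{key} gives
$D\ge\varepsilon(W\xi_*^2+K)-O(1)$ for some $\varepsilon=\varepsilon(g)>0$.
The integral of $e^{-D}$ over this part is $O(e^{-\varepsilon K}W^{-1/2})$.

\noindent
{\it Case 2.} $\rho\le\frac45$. Here $H\ge W/5$. Since $W(v)$ is
nondecreasing and $\rho X\ge u>1/X$,
\[
\frac H{\log(1/\rho)}\ge\frac1{2\log X}\int_{1/X}^XW(v)\frac{dv}v
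\ge\frac{W(\sqrt X)}4\ge\frac B4\min(M,\sqrt X).
\]
The right side tends to infinity with $M$. So \eqref{key} gives
$D\ge H/50+2\log(1/\rho)$, and
\[
e^{-D}\le N^4e^{-W/250}(X/u)^{-2}.
\]
By Lemma \ref{ford} with $G(s)=\min(s,X)^{-2}$, the integral over this part
is $O(e^{-W/250})$.

For large $M$ the two parts together are smaller than the lower bound in
\eqref{major}. Hence $a(n)>0$ by \eqref{cauchy}, and Theorem \ref{thm1} is
proved.

\begin{proof}[Proof of Corollary \ref{cor1}]
The stated inequalities say that $\kappa_\infty(f)\ge0$ and
$\kappa_c(f)\ge0$, so they are necessary. Let $h=\gcd(d_1,\dots,d_r)$. If
$h=1$, then $g=\prod\eta(d_j\tau)^{-1}$ satisfies the hypotheses of Theorem
\ref{thm1}, because no $c>1$ divides every $d_j$. If $h>1$, the inequality
for $c=h$ forces $h\mid m_i$ for all $i$. We then apply the theorem to
$f(\tau/h)$, using $\kappa_c(f(\tau/h))=h\,\kappa_{ch}(f)$.
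\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

The last assertion of Theorem \ref{thm2} follows from \eqref{nec}. So in both
theorems we may suppose that
\[
F=\prod_{2\le m\le\infty}T_m^{\lambda_m},\qquad\lambda_m\ge0,\qquad
\sum\lambda_m=r,
\]
where $\lambda_m=e(m)/m$ for finite $m$. For $n\ge1$ choose $t$ with
$\nu(t)=n$, as before. By \eqref{V1},
\begin{equation}\label{nX}
n\le\frac{rV_1(t)}t\le\frac{3r}{8\pi^2}\bigl((X-1)^2+0.1\bigr).
\end{equation}
Define
\[
\Omega(v):=\sum\lambda_m(\min(m,v)-1),\qquad\Omega:=\Omega(X).
\]
The function $\Omega(v)$ is concave and nondecreasing, and $\Omega(1)=0$.

\begin{prop}\label{core}
Suppose that $X\ge2.45$, $\Omega(v_0)=24$ and $s_0:=X/v_0\ge1.45$. Let
\[
J:=\int_1^{v_0}\exp\Bigl(-\frac14\int_{v_0/x}^{v_0}\Omega(v)\frac{dv}v\Bigr)dx .
\]
Then $a(n)>0$ provided that
\begin{equation}\label{cond}
e^{0.0126r}\bigl(0.106+s_0^{-5}(J-\tfrac15)\bigr)\le0.312 .
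\end{equation}
\end{prop}

\begin{proof}
Note that $\Omega\ge24$. For $0\le\xi\le\frac12$ put $x=\sqrt\Omega\,\xi$.
Lemma \ref{near} gives
\[
0.09x^2\le D\le x^2/3,\qquad|\theta|\le0.4x^3/\sqrt\Omega\le0.2x^2 .
\]
Hence $\cos\theta\ge1-x^6/300$, and $\cos\theta\ge0$ for $x\le2.8$. Since
$x^3e^{-x^2/3}<2.14$,
\[
\int_0^{2.4}e^{-x^2/3}\Bigl(1-\frac{x^6}{300}\Bigr)dx>1.458-0.06>1.39 .
\]
The integral of $e^{-0.09x^2}$ is less than $0.35$ over $[2.8,3.5]$ and less
than $0.70$ over $[2.8,\infty)$. As $x$ ranges up to $\sqrt\Omega/2$, we get
\begin{equation}\label{main}
\sqrt\Omega\int_{-1/2}^{1/2}e^{-D}\cos\theta\,d\xi\ge
\begin{cases}2.08,&\Omega\le49,\\1.38,&\Omega>49.\end{cases}
\end{equation}

On $\mathcal R$ we use the bound for $\delta(t)$ in Lemma \ref{far}, and
\eqref{far1} with $h=1$. Summing over $m$ gives
\[
D\ge\frac14\int_{\max(u,1)}^X\Omega(v)\frac{dv}v-0.007\,\Omega-0.0126r .
\]
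We have $u\le0.8X$ and $v_0\le0.69X$. By concavity,
\[
\frac14\int_{0.8X}^X(\Omega(v)-24)\frac{dv}v
\ge\frac{\Omega-24}4\int_{0.8}^1\frac{x-0.69}{0.31}\,\frac{dx}x
\ge0.037(\Omega-24).
\]
It follows that
\[
e^{-D}\le e^{0.168+0.0126r-0.03(\Omega-24)}\,G(X/u),
\]
where
\[
G(s):=\exp\Bigl(-\frac14\int_{\max(X/s,1)}^X\min(24,\Omega(v))\frac{dv}v\Bigr).
\]
This function is nonincreasing, equals $s^{-6}$ for $s\le s_0$, and is
constant for $s\ge X$. Hence
\[
\int_{5/4}^{3/2}G<0.04,\qquad
\int_{5/4}^XG=\tfrac15\bigl(\tfrac45\bigr)^5+s_0^{-5}(J-\tfrac15).
\]
Lemma \ref{ford} and \eqref{cond} now give
\[
\sqrt\Omega\int_{\mathcal R}e^{-D}d\xi\le0.37\sqrt\Omega\,e^{-0.03(\Omega-24)}.
\]
The right side decreases for $\Omega\ge24$. It is less than $1.82$ at
$\Omega=24$ and less than $1.23$ at $\Omega=49$. Comparison with \eqref{main}
shows that the integral in \eqref{cauchy} is positive.
\end{proof}

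\begin{proof}[Proof of Theorem \ref{thm2}]
If $r\ge48$, write $r$ as a sum of integers $r_j$ between $24$ and $47$. Then
$F=\prod_jF^{r_j/r}$, and each factor satisfies the hypotheses. So we may
assume $r\le47$.

\noindent
{\it Case 1.} $n<2M$. Modulo $q^{2M}$,
\[
F\equiv E(q)^{-r}\Bigl(1-\sum_{m<\infty}m\lambda_mq^m\Bigr)
\equiv\sum_{M\le m\le\infty}\frac{\lambda_m}r\,T_m^r .
\]
All coefficients of $T_\infty^r$ are positive. For finite $m$, $T_m$ counts
$m$-cores, and every partition inside a
$\lfloor m/2\rfloor\times\lceil m/2\rceil$ rectangle is an $m$-core. So the
coefficients of $T_m^r$ are positive up to degree
$r\lfloor m^2/4\rfloor\ge rm(m-1)/4\ge6M$. Thus $a(n)>0$.

\noindent
{\it Case 2.} $n\ge2M$. Put $v_0=1+24/r$. Then $1.5<v_0\le M$, and
$\Omega(v)=r(v-1)$ for $1\le v\le v_0$. By \eqref{nX},
\[
(X-1)^2\ge52.6M/r-0.1 .
\]
Since $M\ge2$ and $r\le47$, this gives $X\ge2.45$. Since
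$M/r\ge v_0(v_0-1)/24$, it also gives
\[
(X-1)^2\ge2.19v_0(v_0-1)-0.1\ge(1.45v_0-1)^2 .
\]
Hence $s_0\ge1.45$ and $s_0^{-5}<0.157$.

The inner integral in $J$ is a concave function of $\log x$. Comparing it
with its chord, we get
\[
J\le\int_1^{v_0}x^{-\alpha}dx,\qquad
\alpha=\frac{r\beta(v_0)}{\log v_0}=\frac6{\log v_0}-\frac6{v_0-1}.
\]
Here $\alpha$ decreases as $v_0$ increases. If $r\le3$ then $v_0\le25$, so
$\alpha>1.6$ and $J<1.43$. If $r\ge4$ then $v_0\le7$, so $\alpha>2$ and
$J\le1-1/v_0$. Thus $J\le\frac67$ for $4\le r\le24$, and $J\le\frac12$ for
$24\le r\le47$. In these three ranges the left side of \eqref{cond} is less
than $0.311$, $0.284$ and $0.278$ respectively. Proposition \ref{core} gives
$a(n)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2} we may assume $r\le23$.

We need a standard fact. Given $l$ and a rational $x>0$, only finitely many
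sums of at most $l$ unit fractions equal $x$, and those less than $x$ fall
short of it by a computable positive amount. Indeed, either the sum is less
than $x/2$, or it has a denominator at most $2l/x$, and then we remove that
term and use induction on $l$. So there is an absolute $\gamma>0$ such that a
sum of at most $46$ unit fractions which is less than $r$ is at most
$r-\gamma$. The fact also shows that the exceptions in the theorem are finite
in number, since they satisfy $2r\le k\le r+4$.

Put $v_1=47/\gamma$, and let $j$ be the number of $i$ with $m_i\le v_1$. Then
\[
\Omega(v_1)=j-r+v_1\Bigl(r-\sum_{m_i\le v_1}\frac1{m_i}\Bigr).
\]

\noindent
{\it Case 1.} $\Omega(v_1)\ge24$. Choose $v_0\le v_1$ with
$\Omega(v_0)=24$. Then $J\le v_1$. By \eqref{nX}, $X$ and $s_0$ tend to
infinity with $n$, uniformly in $f$. Hence Proposition \ref{core} applies
once $n$ exceeds an absolute constant.

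\noindent
{\it Case 2.} $\Omega(v_1)<24$. Then $j\le46$, and by the choice of $v_1$ the
expression in parentheses vanishes. So $k\le46$ and $\sum1/m_i=r$. There are
finitely many such $f$, and it suffices to treat each one separately.

Such an $f$ is a holomorphic modular form of weight $w=(k-r)/2$. Outside the
stated exceptions, $w\ge\frac52$. Let $P=m_1\cdots m_k$. The form vanishes at
infinity and at every cusp $a/c$ with $(c,P)>1$. At the other cusps the
transformation law of $\eta$ gives
\[
f(\tau)\sim\epsilon_{a/c}\,P^{-1/2}\bigl(-i(c\tau-a)\bigr)^{-w},
\qquad|\epsilon_{a/c}|=1,\quad\epsilon_{0/1}=1 .
\]
Since $w>2$, the sum of these terms is an absolutely convergent Eisenstein
series. It differs from $f$ by a cusp form, whose coefficients are
$O_f(n^{w/2})$ by Hecke's bound \cite[Ch.~4, 5]{Ra}. With
$n'=n+(\sum m_i-r)/24$, the Lipschitz summation formula gives
\[
a(n)=\frac{(2\pi)^w(n')^{w-1}}{\Gamma(w)\sqrt P}\sum_{(c,P)=1}\frac{A_c(n)}{c^w}
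+O_f(n^{w/2}),
\]
where $A_1=1$, $|A_c|\le\phi(c)$, and the implied constant is effective. The
terms with $c\ge2$ have total modulus at most
$\zeta(3/2)/\zeta(5/2)-1<0.95$. As $w-1>w/2$, we have $a(n)>0$ beyond a
computable point.
\end{proof}

\section{Further Nonnegative Eta Products}

Because Theorem \ref{thm2} allows real exponents, a factor in the numerator
can be shared among several factors in the denominator.

\begin{cor}\label{hall}
Let $f=\prod_j\eta(j\tau)^{e(j)}$. Suppose that $|e(d)|(m/d-1)\ge24$ whenever
$d\mid m$ and $e(d)<0<e(m)$. If
\[
\sum_{j\in\mathcal D}\frac{e(j)}j\le0
\]
for every set $\mathcal D$ of positive integers that is closed under taking
divisors, then $f\succeq0$.
\end{cor}

The first hypothesis holds for the $24$th power of any eta product, and for
any eta product whose level has no prime factor less than $29$.

\begin{proof}
Give each $d$ with $e(d)<0$ the supply $|e(d)|/d$. Give each $m$ with
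$e(m)>0$ the demand $e(m)/m$, to be met from divisors of $m$. By hypothesis,
no set of demands exceeds the supply available to it. The supply--demand
theorem \cite{Ga} gives $x_{d,m}\ge0$, vanishing unless $d\mid m$, with
$\sum_dx_{d,m}=e(m)/m$ and $\sum_mx_{d,m}\le|e(d)|/d$. Then
\[
F(q)=\prod_{e(d)<0}\Bigl(E(q^d)^{e(d)}\prod_mE(q^m)^{mx_{d,m}}\Bigr),
\]
and Theorem \ref{thm2} applies to each factor as a series in $q^d$.
\end{proof}

\begin{cor}
Suppose $\phi(N)\ge24$ and $m_1,\dots,m_k\ge2$. Then
\[
\frac{\eta(Nm_1\tau)\cdots\eta(Nm_k\tau)}{\prod_{d\mid N}\eta(d\tau)^{\mu(d)}}
\succeq0
\quad\Longleftrightarrow\quad\sum_i\frac1{m_i}\le\phi(N).
\]
\end{cor}

\begin{proof}
The inequality says that $\kappa_\infty\ge0$, so it is necessary. The product
equals $S_N(\tau)\,\eta(N\tau)^{-\phi(N)}\prod_i\eta(Nm_i\tau)$. Sufficiency
follows from Theorem \ref{thm2} and the theorem \eqref{SN} of Berkovich and
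Garvan.
\end{proof}

For small $r$ and $m_i$, an algebraic argument covers half of the expected
range. The semigroup test for regular sequences used below goes back to
Friedlander and Halperin \cite{FH}; see also \cite{BS}.

\begin{prop}\label{half}
If $\sum1/m_i\le r/2$, then the product \eqref{egypt} satisfies $f\succeq0$.
\end{prop}

\begin{proof}
Fix $n$. Take the polynomial ring over $\mathbb C$ with $r$ variables in each
of the degrees $1,\dots,n$. For each $i$ and each positive multiple of $m_i$
up to $n$, take a generic form of that degree. Let $l$ be the number of
forms. If their common zero set has dimension at most $rn-l$, they form a
regular sequence. The Hilbert series of the quotient then agrees with $F$
modulo $q^{n+1}$, and so $a(n)\ge0$.

Consider the torus on which exactly the variables in a given set $A$ are
nonzero. Let $\Sigma$ be the additive monoid generated by their degrees, and
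let $l'$ be the number of forms whose degree is outside $\Sigma$. In each
degree belonging to $\Sigma$ some monomial vanishes nowhere on the torus, so
a generic form of that degree lowers the dimension by one. Thus the zero set
meets the torus in dimension at most $|A|-l+l'$.

It remains to show that $l'\le rn-|A|$. If $l'>0$, let $h$ be the largest
degree of these $l'$ forms. Then $l'\le h\sum1/m_i\le hr/2$. For
$0\le j\le h$, at least one of $j$ and $h-j$ is outside $\Sigma$. So at least
$hr/2$ variables are outside $A$, as required.
\end{proof}

We expect that for integer exponents the constant $24$ is not needed.

\begin{conj}
A product \eqref{egypt} has nonnegative Fourier coefficients if and only if
$\sum1/m_i\le r$.
\end{conj}

We have not proved this in full. By Theorem \ref{thm2} and Proposition
\ref{half}, a counterexample must have $r(\min m_i-1)\le23$ and
$\sum1/m_i>r/2$. The coefficients with $n<n_0$ depend only on $r$ and on
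those $m_i$ that are less than $n_0$. So, apart from the finitely many forms
of weight at most $2$ excepted in Theorem \ref{thm3}, the conjecture is
reduced to a finite computation, which we have not carried out.

\end{document}
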